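\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ser}{\mathbin{;}}

\title{Series-parallel slowdown:\\ The cost of nesting when durations are unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how much is lost when a task graph is made series-parallel before the durations of its tasks are known. For arbitrary durations the worst slowdown on $n$ tasks is $n^{1/2-o(1)}$, attained by square grids. For independent exponential durations it is $\Theta(\log n)$, attained by stencils on expanders. So van Gemund's conjectured bound fails in both readings, whatever constant replaces his factor $2$. A constant bound does hold for exponential durations on all graphs of polynomial growth. The last two results have counterparts for the span of binary fork-join programs.
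\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In this paper we measure the cost of writing a parallel computation with only two constructs, composition in series and composition in parallel. Most task graphs cannot be expressed in this way until further precedence constraints are added. The simplest way of adding some is the lax interchange law of Gischer \cite{Gi}, which passes from $(a\ser c)\parallel(b\ser d)$ to $(a\parallel b)\ser(c\parallel d)$. On running times it is the inequality
$$
\max(a+c,\,b+d)\ \le\ \max(a,b)+\max(c,d).
$$
A single interchange loses at most a factor $2$. The question is how far such losses must accumulate in a large graph when the new constraints are chosen as well as possible.

Van Gemund \cite{vG} conjectured that a factor $2$ is all that one need ever lose. Salamon and Galpin \cite{SG} separated two questions here, according to whether the durations are known when the constraints are chosen. Their \emph{workload-independent hypothesis} says that, for some constant $\kappa$, every task graph has one series-parallel extension whose slowdown is at most $\kappa$ for all durations. They refuted the value $\kappa=2$ with a graph on $24$ tasks that forces a slowdown close to $3$. A later note \cite{SG2} reports unbounded slowdown for the constraints imposed by common programming constructs. To our knowledge, the order of growth for the best extension was not known.

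In Section \ref{unknown} we show that it is $n^{1/2-o(1)}$. Every graph on $n$ tasks has an extension with slowdown at most $\sqrt{2n}$, and a square grid can force $\sqrt n\,2^{-O(\sqrt{\log n})}$. The lower bound comes from looking at two columns of the grid at a time. Between two columns an extension can only be a sequence of interchanges, and these leave very few scales at which a task is still parallel to something.

The durations used there are chosen by an adversary, whereas the conjecture was meant for reasonable workloads. This side of it has been studied at length by Gonz\'alez-Escribano, van Gemund and Carde\~noso-Payo \cite{GGC}. A natural formulation takes the durations to be independent and identically distributed, and compares expected running times. It is known that a barrier after every step can then cost a logarithmic factor (see Lipman and Stout \cite{LS}), but barriers are only one kind of extension. In Section \ref{random} we show that for stencils on expanders no extension beats barriers by more than a constant factor. The worst slowdown is therefore $\Theta(\log n)$ for exponential durations, and is unbounded for every light-tailed distribution with unbounded support.

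The same argument applies when all tasks take unit time and each binary fork also costs one unit. This is the span in the binary fork-join model \cite{BFGS}, without atomic operations. Goodrich, Jacob and Sitchinava \cite{GJS} proved that the butterfly, which has logarithmic height, needs span $\Omega(\log n\log\log n)$ in this model. Our graphs also have bounded degree and logarithmic height, and they need $\Omega(\log^2 n)$, which is the most possible.

Section \ref{growth} proves what survives of the conjecture. A task graph of polynomial growth, with $n$ tasks and height $d$, has an extension of span $O(d+\log n)$. Hence its slowdown for exponential durations is bounded by a constant depending only on the growth. This covers pipelines, dynamic programming grids and stencils on meshes of any fixed dimension. For instance, Dinh, Simhadri and Tang \cite{DST} contrast the nested parallel span $O(L\log L)$ of the $L\times L$ longest common subsequence computation with the height $O(L)$ of its graph. We obtain span $O(L)$ with nesting alone.

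Salamon and Galpin's conjecture that $4/3$ suffices when the durations \emph{are} known is a different problem, which we do not treat. We make no attempt to optimize constants, and we do not remove the factor $2^{O(\sqrt{\log n})}$ between the two bounds of Section \ref{unknown}.

\section{Preliminaries}\label{prelim}

Logarithms are to base $2$. A \emph{task graph} $G$ is a finite nonempty directed acyclic graph, whose vertices are called tasks. Its edges generate a partial order $<$, to which the chains and antichains of $G$ refer. The \emph{height} of $G$ is the largest size of a chain. The \emph{level} of a task is the largest size of a chain ending with it.

A \emph{series-parallel expression} $Q$ on a set of tasks is a binary tree having these tasks as its leaves, in which each internal node is either a series node $A\ser B$ or a parallel node $A\parallel B$. We use the same letter for a node, the expression below it, and its set of leaves. Write $x\prec y$ if the lowest common ancestor of $x$ and $y$ is a series node $A\ser B$ with $x\in A$ and $y\in B$. This is a partial order, to which the chains of $Q$ refer. We call $Q$ an \emph{extension} of $G$ if it has the same tasks and $x\prec y$ for every edge $x\to y$. Tasks are never split or repeated.

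A task outside a node stands in the same relation to all tasks of that node. Hence every node is \emph{convex}: if $x\prec y\prec z$ and the node contains $x$ and $z$, then it contains $y$. Deleting leaves, and suppressing nodes left with one child, restricts $Q$ to any nonempty subset of its tasks without changing $\prec$ on that subset.

A \emph{workload} $w$ assigns a nonnegative duration to each task. The \emph{makespan} $T(G,w)$, or $T(Q,w)$, is the largest total duration of a chain of $G$, or of $Q$. For expressions it is a sum at series nodes and a maximum at parallel nodes. The \emph{span} of an expression is defined by
$$
\spn(x)=1,\qquad \spn(A\ser B)=\spn(A)+\spn(B),\qquad \spn(A\parallel B)=1+\max(\spn(A),\spn(B)).
$$
By induction, $\spn(Q)$ is at least the size of any chain of $Q$, and at least $1+\log|Q|$. Using a balanced tree, $r$ expressions can be put in parallel at a cost of $\lceil\log r\rceil$ over the largest of their spans.

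Every task graph has a \emph{barrier extension}, in which the tasks of each level are put in parallel and the levels are put in series. With $n$ tasks and height $d$, its span is at most $d(1+\lceil\log n\rceil)$.

\section{Unknown workloads}\label{unknown}

\subsection{Antichains as chains}

For an extension $Q$ of $G$, put
$$
\sigma(G,Q)=\sup_{w\ne0}\frac{T(Q,w)}{T(G,w)}.
$$
By continuity, the supremum is unchanged if durations are required to be positive, as in \cite{SG}. Let $\sigma(G)$ be the minimum over all extensions, and let $\sigma(n)$ be the maximum of $\sigma(G)$ over graphs with at most $n$ tasks. The workload-independent hypothesis says that $\sigma(n)$ is bounded.

Salamon and Galpin obtain their example by finding an antichain which the extension turns into a chain. Nothing else can cause a slowdown.

\begin{proposition}\label{antichain}
$\sigma(G,Q)$ is the largest size of a set which is both an antichain of $G$ and a chain of $Q$.
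\end{proposition}

\begin{proof}
Let $A$ be such a set of largest size. For the indicator function $w$ of $A$ we have $T(G,w)=1$ and $T(Q,w)=|A|$. Conversely, a chain of $Q$ contains no antichain of $G$ larger than $A$. By Dilworth's theorem \cite{Di} it is a union of at most $|A|$ chains of $G$. So for any $w$ its total duration is at most $|A|\,T(G,w)$.
\end{proof}

\subsection{Chains and levels}

Barriers work well for graphs of small height, and any extension works well for graphs covered by few chains. The two cases are combined by the greedy argument used to split a permutation into monotone subsequences \cite{BK}.

\begin{proposition}\label{upper}
$\sigma(n)\le\sqrt{2n}$.
\end{proposition}

\begin{proof}
Let $q$ be the largest integer with $q(q+1)/2\le n$, so that $q\le\sqrt{2n}$. Remove chains from $G$ one at a time, keeping the induced order on what remains. If $\ell$ chains have been removed and the remainder has height greater than $q-\ell$, remove a chain of size $q-\ell+1$. Since $(q+1)+q+\dots+1>n$, this stops with some $\ell\le q$. The remainder then has levels $U_1,\dots,U_k$ with $k\le q-\ell$.

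Partition the tasks into the sets $U_i$ and singletons. Draw an arrow from one class to another if some task of the first is less than some task of the second. There is no cycle of singletons. If arrows lead from $U_i$ to $U_j$ through singletons only, then by transitivity a task of $U_i$ is less than a task of $U_j$, so $i<j$. Hence there are no cycles at all.

Put the tasks of each class in parallel, and the classes in series in an order compatible with the arrows. This is an extension $Q$. A chain of $Q$ meets each $U_i$ at most once, and an antichain of $G$ meets each removed chain at most once. By Proposition \ref{antichain}, $\sigma(G,Q)\le k+\ell\le q$.
\end{proof}

\subsection{Two columns of a grid}

The \emph{grid} $G_L$ has tasks $(x,y)$ with $1\le x,y\le L$, and edges from $(x,y)$ to $(x+1,y)$ and $(x,y+1)$ whenever these are tasks. Its order is the product order. We take $L=2^u$ with $u\ge1$ and fix an arbitrary extension $Q$. Two distinct tasks are \emph{partners} if they are incomparable for $\prec$.

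Let $z=(x,y)$ and $1\le p\le L-x$. The column $x+p$ is a chain of $Q$, and its tasks of height $y$ or more all follow $z$. So there are integers
$$
1\le a_p(z)\le b_p(z)\le y
$$
such that, for $0\le q<y$, the task $(x+p,\,y-q)$
\begin{itemize}
\item[--] follows $z$ if $q<a_p(z)$,
\item[--] is a partner of $z$ if $a_p(z)\le q<b_p(z)$,
\item[--] precedes $z$ if $q\ge b_p(z)$.
\end{itemize}
Rows are also chains of $Q$, so $a_p(z)$ and $b_p(z)$ are nondecreasing in $p$.

In the grid itself, the tasks incomparable with $z$ reach from just below $z$ to the bottom of the column. In an extension, the ratio $b_p/a_p$ is bounded on average.

\begin{lemma}\label{columns}
For fixed $x$ and $p$,
$$
\sum_{y=1}^{L}\log\frac{b_p(x,y)}{a_p(x,y)}\ \le\ 2L.
$$
\end{lemma}

\begin{proof}
Restrict $Q$ to the columns $x$ and $x+p$, and consider the parallel nodes of the restriction which have no parallel node above them. They are pairwise disjoint, and any two partners in these columns lie in the same one. A task in none of them contributes $0$ to the sum.

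Let $A\parallel B$ be one of these nodes. No column meets both $A$ and $B$. So we may suppose that $A$ lies in column $x$ and $B$ in column $x+p$. By convexity they are intervals of their columns, say of sizes $\alpha$ and $\beta$. All of $B$ lies strictly lower than all of $A$, since otherwise two of their tasks would be comparable in the grid.

Let $z$ be the $r$-th lowest task of $A$. Its partners in column $x+p$ are exactly the tasks of $B$. Thus $a_p(z)\ge r$ and $b_p(z)=a_p(z)+\beta$. The contribution of $A$ is therefore at most
$$
\sum_{r=1}^{\alpha}\log\frac{r+\beta}{r}=\log\binom{\alpha+\beta}{\alpha}\le\alpha+\beta.
$$
The two columns have $2L$ tasks in all.
\end{proof}

\subsection{Scales in a grid}

Call a pair $(i,j)$ of nonnegative integers a \emph{right scale} of $z=(x,y)$ if $z$ has a partner $(x+p,\,y-q)$ with
$$
2^i\le p<2^{i+1},\qquad 2^j\le q<2^{j+1}.
$$
\emph{Left scales} are defined in the same way, using partners $(x-p,\,y+q)$. There are $u^2$ possible scales on each side, but a typical task has only $O(u)$.

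\begin{proposition}\label{scales}
The number of right scales, summed over all tasks, is at most $5uL^2$. The same holds for left scales.
\end{proposition}

\begin{proof}
Fix $z=(x,y)$ with $x<L$, and let $I$ be the largest integer with $x+2^I\le L$. Then $I\le u-1$. For $0\le i\le I$ write $\bar a_i=a_{2^i}(z)$ and $\bar b_i=b_{2^i}(z)$, and put $\bar b_{I+1}=L$.

Suppose that the partner $(x+p,\,y-q)$ gives the right scale $(i,j)$. Then $i\le I$, and monotonicity gives $\bar a_i\le q<\bar b_{i+1}$. Hence
$$
\log\bar a_i-1<j<\log\bar b_{i+1}.
$$
For each $i$ this leaves at most $2+\log(\bar b_{i+1}/\bar a_i)$ values of $j$. Adding over $i$ and regrouping, the number of right scales of $z$ is at most
$$
2(I+1)+\log\frac{L}{\bar a_0}+\sum_{i=1}^{I}\log\frac{\bar b_i}{\bar a_i}\ \le\ 3u+\sum_{i=1}^{I}\log\frac{\bar b_i}{\bar a_i}.
$$
Now sum over $z$. By Lemma \ref{columns}, each of the fewer than $u$ values of $i$ contributes at most $2L$ for each column. The total is at most $3uL^2+2uL^2$.

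Rotating the grid through a half turn and reversing every series node gives another extension of $G_L$, with left and right scales exchanged. This proves the second statement.
\end{proof}

\subsection{Lines in a grid}

Lines of different dyadic slopes use different scales, so the extension cannot keep all slopes parallel. Let $k=\lceil\sqrt u\,\rceil$. For $0\le s<k$, an \emph{$s$-line} is a maximal arithmetic progression of tasks with difference $(2^s,-1)$. The $s$-lines are antichains of $G_L$ and partition it. Each begins in the top row or in one of the first $2^s$ columns, so there are at most $(1+2^s)L\le2^kL$ of them.

Let $R_s(z)$ be the set of integers $j\ge0$ such that $z$ has a partner $z\pm t(2^s,-1)$ with $2^j\le t<2^{j+1}$. If $j\in R_s(z)$, then $(j+s,j)$ is a right or a left scale of $z$. Distinct pairs $(s,j)$ give distinct scales. Writing $\rho_s$ for the average of $|R_s(z)|$ over all tasks, Proposition \ref{scales} gives
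\begin{equation}\label{slopes}
\rho_0+\dots+\rho_{k-1}\le10u.
\end{equation}

\begin{lemma}\label{thinning}
For each $s$, the average over the $s$-lines of the largest size of a chain of $Q$ contained in the line is at least $L\,2^{-k}\,3^{-\rho_s}$.
\end{lemma}

\begin{proof}
Choose residues $c_0,c_1,\dots$ modulo $3$ independently and uniformly. Keep the task $z=(x,y)$ if
$$
\lfloor y/2^j\rfloor\equiv c_j\pmod 3\qquad\text{for all }j\in R_s(z).
$$
Suppose that two partners lie on the same $s$-line, and that their heights differ by $t$, with $2^j\le t<2^{j+1}$. Then $j$ belongs to the sets $R_s$ of both. Their values of $\lfloor y/2^j\rfloor$ differ by $1$ or $2$, so they are not both kept. Thus the kept tasks of each $s$-line form a chain of $Q$.

By convexity of the exponential, the expected number of kept tasks is
$$
\sum_z3^{-|R_s(z)|}\ \ge\ L^2\,3^{-\rho_s}.
$$
Fix residues for which at least this many are kept, and divide by the number of lines.
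\end{proof}

This is all that is needed to determine the exponent.

\begin{theorem}\label{mainunknown}
For $L=2^u$ with $u\ge1$ we have $\sigma(G_L)\ge L\,2^{-18\sqrt u}$. Consequently, for all $n\ge4$,
$$
\sqrt n\;2^{-14\sqrt{\log n}}\ \le\ \sigma(n)\ \le\ \sqrt{2n}.
$$
In particular the workload-independent hypothesis is false for every constant $\kappa$.
\end{theorem}

\begin{proof}
By (\ref{slopes}), some $s$ has $\rho_s\le10u/k\le10\sqrt u$. Lemma \ref{thinning} then gives an antichain of $G_L$ which is a chain of $Q$ and has size at least $L\,2^{-k}\,3^{-10\sqrt u}$. Since $k\le2\sqrt u$ and $3^{10}<2^{16}$, the first claim follows from Proposition \ref{antichain}.

For the second, let $L$ be the largest power of $2$ not exceeding $\sqrt n$. Then $L>\sqrt n/2$ and $u\le\frac12\log n$, and $1+18\sqrt u\le14\sqrt{\log n}$. The upper bound is Proposition \ref{upper}.
\end{proof}

\begin{remark}
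Choosing the extension at random does not help. Pick $s$ uniformly, then an $s$-line uniformly, and let $w$ be its indicator function. This distribution does not depend on $Q$, and $T(G_L,w)=1$. By (\ref{slopes}), Lemma \ref{thinning} and convexity, $\E\,T(Q,w)\ge L\,2^{-18\sqrt u}$ for every $Q$.
\end{remark}

\section{Random workloads}\label{random}

\subsection{Expected makespan and span}

From now on the durations are independent copies of a nonnegative random variable $\xi$ with mean $\mu>0$, and we omit $w$ from the notation. We assume that $\xi$ is \emph{light-tailed}, meaning that it has a finite exponential moment. So we can fix $\theta>0$ with $\E\,2^{\theta\xi}\le2$. The extension may depend on the distribution but not on the outcome. The \emph{expected slowdown} of $G$ is
$$
\bar\sigma(G)=\min_Q\frac{\E\,T(Q)}{\E\,T(G)},
$$
and $\bar\sigma(n)$ is its maximum over graphs with at most $n$ tasks.

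Let $M(s)$ be the expected maximum of $s$ independent copies of $\xi$. It is nondecreasing, and tends to infinity exactly when $\xi$ has unbounded support. The ratio $M(s)/s$ is nonincreasing, because a random set of $s$ out of $S$ copies contains a given largest one with probability $s/S$. For the exponential distribution of mean $1$ we have $M(s)=1+\frac12+\dots+\frac1s$.

If $G$ has $n$ tasks and height $d$, then
\begin{equation}\label{trivial}
\E\,T(G)\ge\max(\mu d,\,M(n)).
\end{equation}
The barrier extension has expected makespan at most $dM(n)$, so $\bar\sigma(n)\le M(n)/\mu$. We shall need two further upper bounds.

\begin{proposition}\label{moments}
{\rm(a)} For every expression $Q$, we have $\theta\,\E\,T(Q)\le\spn(Q)$.

{\rm(b)} If $G$ has $n$ tasks, height $d$, and out-degrees at most $D\ge1$, then
$$
\theta\,\E\,T(G)\le\log n+d(1+\log D).
$$
\end{proposition}

\begin{proof}
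(a) We have $\E\,2^{\theta T(Q)}\le2^{\spn(Q)}$ by induction. At a series node the expectations multiply, by independence. At a parallel node the maximum is at most the sum. Now apply Jensen's inequality.

(b) Every chain lies on a directed path ending at a sink. There are at most $nD^{d-1}$ such paths, each with at most $d$ tasks. So $\E\,2^{\theta T(G)}\le nD^{d-1}2^d$, and Jensen's inequality applies again.
\end{proof}

\subsection{Stencils on expanders}

Let $\Gamma$ be an undirected graph with $N\ge2$ vertices, called \emph{sites}. For a set $A$ of sites, let $A^+$ consist of $A$ and its neighbours. We assume that every site has at most $D-1$ neighbours, and that
$$
|A^+|\ge(1+\varepsilon)|A|\qquad\text{whenever }|A|\le N/2,
$$
where $0<\varepsilon\le1$. There are absolute constants $D$ and $\varepsilon$ for which such graphs exist for all large $N$; see \cite{HLW}.

For $d\ge2$, the \emph{stencil} $G(\Gamma,d)$ has a task $(v,i)$ for every site $v$ and every $1\le i\le d$. It has an edge $(v,i)\to(v',i+1)$ whenever $v'\in\{v\}^+$ and $i<d$. Its height is $d$, and its in-degrees and out-degrees are at most $D$.

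Fix an extension $Q$ of the stencil. The sites of a node are the sites of its tasks. Call a node \emph{wide} if it has more than $N/2$ sites, and \emph{narrow} otherwise. Convexity keeps the boundary of a node small, and expansion makes it large.

\begin{lemma}\label{boundary}
Let $X$ be a node with $s$ sites.

{\rm(a)} At most $2Ds$ edges leave $X$, and at most $2Ds$ edges enter it.

{\rm(b)} If $X$ is narrow, at least $\varepsilon|X|$ edges leave or enter it. Hence $|X|\le2DN/\varepsilon$.
\end{lemma}

\begin{proof}
(a) Suppose that $(v,i)$ and $(v,i')$ are in $X$, with $i'\ge i+2$. Every edge from $(v,i)$ ends at a task lying between these two, hence in $X$. So at each site at most two tasks of $X$ have an edge leaving $X$. Entering edges are dual.

(b) Let $A_i$ be the set of sites $v$ with $(v,i)\in X$. Between the levels $i$ and $i+1$, the number of edges leaving $X$ is at least
$$
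|A_i^+\setminus A_{i+1}|\ge(1+\varepsilon)|A_i|-|A_{i+1}|.
$$
Likewise, the number entering $X$ is at least $(1+\varepsilon)|A_{i+1}|-|A_i|$. The sum of these bounds is $\varepsilon(|A_i|+|A_{i+1}|)$. Adding over $1\le i<d$ gives at least $\varepsilon|X|$. By (a), $\varepsilon|X|\le4Ds\le2DN$.
\end{proof}

\subsection{The blocks of an extension}

The root of $Q$ is wide, the leaves are narrow, and the parent of a wide node is wide. Tasks at the same site are comparable. So the two children of a parallel node have no site in common, and at most one of them is wide. We distinguish three kinds of \emph{block}:
\begin{itemize}
\item[--] a \emph{terminal block} is a wide node with two narrow children;
\item[--] a \emph{series block} is a narrow child of a series node whose other child is wide;
\item[--] a \emph{parallel block} is a narrow child of a parallel node whose other child is wide.
\end{itemize}
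The blocks partition the tasks, as one sees by considering the last wide node on the way from the root to a leaf. Terminal blocks and series blocks will be called \emph{main blocks}. By Lemma \ref{boundary}, each has at most $4DN/\varepsilon$ tasks.

The main blocks are executed one after another. More precisely,
\begin{equation}\label{mainsum}
T(Q,w)\ge\sum_{X\text{ main}}T(X,w),\qquad\spn(Q)\ge\sum_{X\text{ main}}\spn(X).
\end{equation}
This follows by induction over the wide nodes. At a non-terminal series node each child is wide or is a main block, and their costs add. At a non-terminal parallel node all the main blocks lie in the wide child.

The tasks in parallel blocks might be obtained for free, but they cannot be nearly all of the tasks.

\begin{lemma}\label{volume}
The main blocks contain at least $\varepsilon Nd/(11D)$ tasks.
\end{lemma}

\begin{proof}
Let $V$ and $V'$ be the numbers of tasks in main blocks and in parallel blocks, and let $t$ be the number of terminal blocks. Then $V\ge tN/2$.

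The wide nodes form a tree with $t$ leaves. So $t-1$ of them have two wide children, and we call these \emph{branching}. A branching node is a series node, and by Lemma \ref{boundary}(a) at most $2DN$ edges go from its first child to its second. Thus at most $2DNt\le4DV$ edges have a branching node as the lowest common ancestor of their ends.

Consider an edge with exactly one end in a parallel block $X$, and let $Z$ be the lowest common ancestor of its ends. It is a series node, so it lies strictly above the parent of $X$. Hence the child of $Z$ containing $X$ is wide. Either $Z$ is branching, or the other end of the edge lies in a series block.

Now add the inequalities of Lemma \ref{boundary}(b) over all parallel blocks. An edge of the first kind is counted at most twice. An edge of the second kind is counted once, and there are at most $2DV$ of these. This gives $\varepsilon V'\le10DV$. Therefore $Nd=V+V'\le11DV/\varepsilon$.
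\end{proof}

\subsection{The logarithmic slowdown}

Let $f$ be a nonnegative nondecreasing function on the positive integers with $f(s)/s$ nonincreasing, and put $S=\lfloor4DN/\varepsilon\rfloor$. Since $S\ge N$, Lemma \ref{volume} gives
\begin{equation}\label{concave}
\sum_{X\text{ main}}f(|X|)\ \ge\ \frac{\varepsilon Nd}{11D}\cdot\frac{f(S)}{S}\ \ge\ \frac{\varepsilon^2}{44D^2}\;d\,f(N).
\end{equation}
Both $M(s)$ and $1+\log s$ are functions of this kind.

\begin{theorem}\label{mainrandom}
Put $c=\varepsilon^2/(44D^2)$.

{\rm(a)} Every extension $Q$ of $G(\Gamma,d)$ satisfies
$$
\E\,T(Q)\ge c\,d\,M(N),\qquad\spn(Q)\ge c\,d\log N.
$$

{\rm(b)} There is a constant $c'>0$, depending only on the distribution of $\xi$, such that for all large $n$
$$
c'\,M\bigl(\lfloor n/\lceil\log n\rceil\rfloor\bigr)\ \le\ \bar\sigma(n)\ \le\ M(n)/\mu.
$$
Thus $\bar\sigma(n)$ is bounded if and only if $\xi$ has bounded support. For exponential durations, $\bar\sigma(n)=\Theta(\log n)$.

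{\rm(c)} There are task graphs of bounded degree, with at most $n$ tasks and height $\lceil\log n\rceil$, all of whose extensions have span $\Omega(\log^2n)$.
\end{theorem}

\begin{proof}
Any node $X$ has $\E\,T(X)\ge M(|X|)$ and $\spn(X)\ge1+\log|X|$. So (a) follows from (\ref{mainsum}) and (\ref{concave}).

For (b) and (c), take $d=\lceil\log n\rceil$ and $N=\lfloor n/d\rfloor$. The stencil then has at most $n$ tasks, and $\log N\ge\frac12\log n$ for large $n$. This gives (c). By Proposition \ref{moments}(b), the stencil has expected makespan at most $d(2+\log D)/\theta$. Dividing the first bound in (a) by this gives the lower bound in (b). The upper bound was noted after (\ref{trivial}).
\end{proof}

The barrier extension of the stencil has expected makespan $dM(N)$ and span $d(1+\lceil\log N\rceil)$. By (a), it is optimal up to a constant factor for both costs.

\section{Graphs of polynomial growth}\label{growth}

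\subsection{Ramps}

In this section adjacency, distance, balls and connected components refer to the undirected graph underlying $G$. Fix an integer $k\ge1$. We say that $G$ has \emph{growth $k$} if every ball of radius $r$ has at most $(1+r)^k$ tasks, for every $r\ge0$.

Such a graph can be cut into small pieces in many ways, so that each task is close to only a few of the cuts. This is a form of the padded decompositions of Krauthgamer and Lee \cite{KL} and of Bernshteyn and Yu \cite{BY}. We include a proof of the version we need, using the exponential shifts of Miller, Peng and Xu \cite{MPX}.

It also uses the symmetric local lemma \cite{AS}, which we recall. Suppose that each of finitely many events has probability at most $P$ and is mutually independent of all but at most $\Delta$ of the others. If $eP(\Delta+1)\le1$, then with positive probability none of them occurs.

\begin{proposition}\label{ramps}
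There is a positive integer $K$, depending only on $k$, with the following property. If $G$ has growth $k$ and $m,r\ge2$ are integers, there are functions $\psi_1,\dots,\psi_m$ from the tasks to $[0,r]$ such that:

{\rm(i)} each $\psi_j$ changes by at most $2$ along an edge;

{\rm(ii)} each connected component of the set where $\psi_j>0$ has at most $(mr)^K$ tasks;

{\rm(iii)} at each task, $\psi_j=r$ for all but at most $K$ indices $j$.
\end{proposition}

\begin{proof}
Choose $u_0\ge5$, depending on $k$, such that $2u^2(3u^4)^ke^{-u}\le1$ for all $u\ge u_0$. Let $K=\lceil5k(1+\log u_0)\rceil$, and put
$$
u=\max(mr,u_0),\qquad\beta=u^{-3},\qquad R=u^4.
$$
For every index $j$ and task $v$, let $\delta_{jv}$ be exponential with rate $\beta$, all independently. For $v$ in the connected component of $x$, define the $j$-th \emph{score} of $v$ at $x$ to be
$$
\min(\delta_{jv},R)-\dist(v,x).
$$
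Let $g_j(x)$ be the largest of these scores minus the second largest, with $g_j(x)=\infty$ if $x$ is isolated. Put
$$
\psi_j(x)=\min\bigl(r,\,\max(0,\,g_j(x)-2)\bigr).
$$

Each score changes by at most $1$ along an edge, and hence so do the largest and the second largest. This gives (i).

If $g_j(x)>2$, the task with the largest score at $x$ also has the strictly largest score at each neighbour of $x$. So on a component of the set where $\psi_j>0$, the largest score always belongs to the same task $v$. That score is nonnegative, because the score of $x$ at $x$ is. Hence the component lies within distance $R$ of $v$. Its size is at most $(1+R)^k\le u^{5k}\le(u_0mr)^{5k}\le(mr)^K$, which gives (ii).

Call $j$ \emph{bad} at $x$ if $g_j(x)<r+2$, that is, if $\psi_j(x)<r$. Let $B$ be the ball of radius $R+r+2$ about $x$. It has at most $(3u^4)^k$ tasks. Tasks outside $B$ have score less than $-r-2$, so badness depends only on the scores of the tasks in $B$. The probability that some $v\in B$ has $\delta_{jv}>R$ is at most $(3u^4)^ke^{-u}$.

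Now consider the untruncated scores $S_v=\delta_{jv}-\dist(v,x)$ for $v\in B$. For every real $a$,
$$
\Pr(S_v\ge a+r+2)\ \ge\ e^{-\beta(r+2)}\Pr(S_v\ge a).
$$
Condition on the other scores, take $a$ to be their maximum, and sum over $v$. It follows that some untruncated score leads by at least $r+2$ with probability at least $e^{-\beta(r+2)}\ge1-2r\beta$. So the probability $p$ that $j$ is bad at $x$ satisfies
$$
mp\ \le\ 2u^{-2}+u(3u^4)^ke^{-u}\ \le\ u^{-1}.
$$

Different indices are independent. Hence the event that at least $K$ indices are bad at $x$ has probability at most $(mp)^K\le u^{-K}$. It is mutually independent of the corresponding events at the tasks outside the ball of radius $2(R+r+2)$ about $x$. That ball has at most $(5u^4)^k\le u^{5k}$ tasks. As $K\ge5k+1$ and $u>e$, the local lemma gives a choice of shifts for which (iii) holds.
\end{proof}

\subsection{Clocks}

Cutting a stencil into tiles with sloping sides is a familiar device; see for example \cite{FS}. To iterate it over many scales, we must avoid losing a constant factor each time. We therefore use a long sequence of phases, in which each part of the graph is held back only a bounded number of times.

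Fix $G$ of growth $k$. For a nonempty set $X$ of tasks, let $\spn^*(X)$ be the least span of an extension of the subgraph induced on $X$.

\begin{definition}
A \emph{clock} on $X$, of \emph{length} $H$ and \emph{gain} $\gamma>0$, is a function $t:X\to[0,H)$ such that $t(y)-t(x)\ge\gamma$ for every edge $x\to y$ with both ends in $X$.
\end{definition}

\begin{lemma}\label{phases}
Suppose that $X$ has a clock of length $H$ and gain $\gamma$. Let $h>0$, and let $m,r\ge2$ be integers such that
$$
(m-K)h\ge H\qquad\text{and}\qquad\eta:=4Kh/r<\gamma.
$$
Then
$$
\spn^*(X)\le m\Bigl(\lceil\log|X|\rceil+\max_Y\spn^*(Y)\Bigr),
$$
where $Y$ ranges over the nonempty subsets of $X$ which have at most $(mr)^K$ tasks and a clock of length $h$ and gain $\gamma-\eta$.
\end{lemma}

\begin{proof}
Take the functions of Proposition \ref{ramps}, and put
$$
\tau_0=0,\qquad\tau_j=\frac hr\,(\psi_1+\dots+\psi_j).
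$$
By (iii), $\tau_m\ge(m-K)h\ge H$ everywhere. For any edge, all but at most $2K$ of the functions $\psi_i$ equal $r$ at both ends. So by (i), each $\tau_j$ changes by at most $\eta$ along an edge.

Let $t$ be the given clock. The sets
$$
X_j=\{x\in X:\ \tau_{j-1}(x)\le t(x)<\tau_j(x)\},\qquad1\le j\le m,
$$
partition $X$. If $x\to y$ is an edge within $X$ and $y\in X_j$, then
$$
t(x)\le t(y)-\gamma<\tau_j(y)-\eta\le\tau_j(x).
$$
Thus $x\in X_i$ for some $i\le j$.

On $X_j$, the function $t-\tau_{j-1}$ is a clock of length $h$ and gain $\gamma-\eta$. Moreover $\psi_j>0$ on $X_j$, so by (ii) each connected component of $X_j$ has at most $(mr)^K$ tasks. Take an extension of least span for each component. Put the components of each $X_j$ in parallel with a balanced tree, and put the nonempty $X_j$ in series in the order of $j$. This respects every edge within $X$ and has at most the stated span.
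\end{proof}

\subsection{Extensions of optimal span}

We pass repeatedly from a length $H$ to $\sqrt H$. The losses, in the number of phases and in the gain, are then both summable. For real $H\ge1$, put
$$
\gamma(H)=\frac12-\frac1{4\sqrt H}.
$$
Let $A(H)$ be the maximum of $\spn^*(X)$ over the nonempty sets $X$ which have at most $H^{4K}$ tasks and a clock of length $H$ and gain $\gamma(H)$.

\begin{lemma}\label{linear}
There is a constant $C_1$, depending only on $k$, such that $A(H)\le C_1H$ for all $H\ge1$.
\end{lemma}

\begin{proof}
Put $H_0=(16K+1)^4$ and $\alpha(H)=A(H)/H$. If $H\le H_0$, putting all tasks in series shows that $\alpha(H)\le H_0^{4K}$.

For $H>H_0$, apply Lemma \ref{phases} with
$$
h=\sqrt H,\qquad m=\lceil h\rceil+K,\qquad r=\lceil H\rceil.
$$
We have $(m-K)h\ge H$. Since $\sqrt h\ge16K+1$,
$$
\eta\le\frac{4K}{h}\le\frac{\sqrt h-1}{4h}=\gamma(H)-\gamma(h).
$$
So the new clocks have gain at least $\gamma(h)>0$. Also $m\le2h$ and $r\le2h^2$, whence $(mr)^K\le h^{4K}$. Every set $Y$ in the lemma therefore has $\spn^*(Y)\le A(h)$. Finally $\lceil\log|X|\rceil\le9K\log h$. Dividing by $H=h^2$, we obtain
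$$
\alpha(H)\le\Bigl(1+\frac{K+1}{h}\Bigr)\Bigl(\alpha(h)+\frac{9K\log h}{h}\Bigr).
$$

Iterate until the length is at most $H_0$. The values of $h$ which occur all exceed $4$, and each is the square of the next. Hence the sum of their values $1/h$, and the sum of their values $(\log h)/h$, are both less than $1$. It follows that $\alpha(H)\le e^{K+1}(H_0^{4K}+9K)$.
\end{proof}

The whole graph may be far larger than any fixed power of its height. One more step, with a bounded number of phases, reduces it to the case just treated.

\begin{theorem}\label{maingrowth}
For every $k$ there is a constant $C_k$ such that every task graph $G$ of growth $k$, with $n$ tasks and height $d$, has an extension $Q$ with
$$
\spn(Q)\le C_k(d+\log n).
$$
For every light-tailed distribution, this same extension satisfies $\E\,T(Q)\le C_k(d+\log n)/\theta$. In particular:

{\rm(a)} for exponential durations, $\bar\sigma(G)$ is bounded by a constant depending only on $k$;

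{\rm(b)} for any light-tailed distribution, if $d\ge\log n$ then $\bar\sigma(G)\le2C_k/(\theta\mu)$.
\end{theorem}

\begin{proof}
The level of a task, minus $1$, is a clock on $G$ of length $d$ and gain $1$. Apply Lemma \ref{phases} with
$$
h=\max\bigl(d,\,8K(K+1)\bigr),\qquad m=K+1,\qquad r=8Kh.
$$
Then $\eta=\frac12$, so the new clocks have length $h$ and gain $\frac12\ge\gamma(h)$. Also $(mr)^K\le h^{2K}$. By Lemma \ref{linear}, there is an extension of span at most
$$
(K+1)\bigl(\lceil\log n\rceil+C_1h\bigr),
$$
which has the required form.

The bound on $\E\,T(Q)$ is Proposition \ref{moments}(a). Statements (a) and (b) follow on comparing it with (\ref{trivial}). For (a) we may rescale to mean $1$, and then $M(n)\ge\ln n$.
\end{proof}

Every extension has span at least $\max(d,\log n)$, so the span in the theorem is optimal up to the factor $2C_k$.

\subsection{The grid revisited}

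A ball of radius $r$ in the grid has at most $2r^2+2r+1\le(1+r)^3$ tasks, and $G_L$ has height $2L-1$. So the grid falls under both Theorem \ref{mainunknown} and Theorem \ref{maingrowth}.

\begin{corollary}
As $L$ runs through the powers of $2$, the grid $G_L$ has an extension of span $O(L)$, whose expected makespan is within a constant factor of that of the grid for each fixed light-tailed distribution. Yet every extension of $G_L$ has slowdown $L^{1-o(1)}$ on some workload.
\end{corollary}

\begin{remark}
An expression on $n$ tasks has $n-1$ internal nodes, so the forks and joins in Theorem \ref{maingrowth} add only a constant factor to the work. The theorem is about the existence of the nesting. It says nothing about cache behaviour, which is a further concern of \cite{DST}, or about the cost of finding the nesting at run time. Nor does it give van Gemund's factor $2$ for grids, since our constant is far larger.
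\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon, J.~H.~Spencer, The probabilistic method, 4th edition, Wiley, 2016.

\bibitem{BY} A.~Bernshteyn, J.~Yu, Large-scale geometry of Borel graphs of polynomial growth, arXiv:2302.04727.

\bibitem{BFGS} G.~E.~Blelloch, J.~T.~Fineman, Y.~Gu, Y.~Sun, Optimal parallel algorithms in the binary-forking model, Proc.\ ACM Symposium on Parallelism in Algorithms and Architectures, 2020.

\bibitem{BK} A.~Brandst\"adt, D.~Kratsch, On partitions of permutations into increasing and decreasing subsequences, Elektron.\ Informationsverarb.\ Kybernet.\ 22 (1986), pp.~263--273.

\bibitem{Di} R.~P.~Dilworth, A decomposition theorem for partially ordered sets, Ann.\ of Math.\ 51 (1950), pp.~161--166.

\bibitem{DST} D.~Dinh, H.~V.~Simhadri, Y.~Tang, Extending the nested parallel model to the nested dataflow model with provably efficient schedulers, Proc.\ ACM Symposium on Parallelism in Algorithms and Architectures, 2016; arXiv:1602.04552.

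\bibitem{FS} M.~Frigo, V.~Strumpen, Cache oblivious stencil computations, Proc.\ ACM International Conference on Supercomputing, 2005.

\bibitem{vG} A.~J.~C.~van Gemund, The importance of synchronization structure in parallel program optimization, Proc.\ ACM International Conference on Supercomputing, 1997.

\bibitem{Gi} J.~L.~Gischer, The equational theory of pomsets, Theoret.\ Comput.\ Sci.\ 61 (1988), pp.~199--224.

\bibitem{GGC} A.~Gonz\'alez-Escribano, A.~J.~C.~van Gemund, V.~Carde\~noso-Payo, Performance implications of synchronization structure in parallel programming, Parallel Computing 35 (2009), pp.~455--474.

\bibitem{GJS} M.~T.~Goodrich, R.~Jacob, N.~Sitchinava, Atomic power in forks: a super-logarithmic lower bound for implementing butterfly networks in the nonatomic binary fork-join model, Proc.\ ACM-SIAM Symposium on Discrete Algorithms, 2021.

\bibitem{HLW} S.~Hoory, N.~Linial, A.~Wigderson, Expander graphs and their applications, Bull.\ Amer.\ Math.\ Soc.\ 43 (2006), pp.~439--561.

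\bibitem{KL} R.~Krauthgamer, J.~R.~Lee, The intrinsic dimensionality of graphs, Combinatorica 27 (2007), pp.~551--585.

\bibitem{LS} J.~Lipman, Q.~F.~Stout, Analysis of delays caused by local synchronization, SIAM J.\ Comput.\ 39 (2010).

\bibitem{MPX} G.~L.~Miller, R.~Peng, S.~C.~Xu, Parallel graph decompositions using random shifts, Proc.\ ACM Symposium on Parallelism in Algorithms and Architectures, 2013; arXiv:1307.3692.

\bibitem{SG} A.~Z.~Salamon, V.~Galpin, Bounds on series-parallel slowdown, arXiv:0904.4512, 2009.

\bibitem{SG2} A.~Z.~Salamon, V.~Galpin, Performance loss between concept and keyboard, Workshop on Exploiting Concurrency Efficiently and Correctly, Edinburgh, 2010.

\end{thebibliography}

\end{document}
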